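\documentclass[12pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs,bbm,enumerate,hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bu}{\mathbf{u}}

\newtheorem{mainthm}{\sc Theorem}
\renewcommand\themainthm{\Alph{mainthm}}
\newtheorem{thm}{\sc Theorem}[section]
\newtheorem{lem}[thm]{\sc Lemma}
\newtheorem{prop}[thm]{\sc Proposition}

\title{Infinitely many Gibbs measures on Cayley trees\\ and the absence of homoclinic connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider homogeneous Markov Gibbs measures with spin space $\Z$ on the Cayley tree of order $d$. Abbondandolo and Majer proved that every irreducible $\frac{d+1}{2}$-summable interaction function $Q$ admits at least two of them up to translations. We prove that it admits infinitely many. The same is true if $Q(i)=o(|i|^{-2/(d+1)})$, whereas there may be none if $Q(i)=O(|i|^{-2/(d+1)})$. We also prove their conjecture that non-degenerate Gibbs measures exist for generic $Q$, and exhibit interaction functions for which all of them are degenerate. Finally, we show by a transcendence argument that the planar map associated with an interaction function supported in $\{-1,0,1\}$ never has a homoclinic connection.
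\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

\paragraph{Gibbs measures and the convolution equation.} Fix an integer $d\geq 2$ and consider $\Z$-valued spins on the tree in which every vertex has $d+1$ neighbours. An \textit{interaction function} is a nonnegative even function $Q\neq 0$ on $\Z$: an edge across which the spin jumps by $i$ has statistical weight $Q(i)$. It is \textit{irreducible} if its support generates $\Z$. Let $\mathscr{G}(d,Q)$ be the set of Gibbs measures which are tree-indexed Markov chains and are invariant under the automorphisms of the tree. The group $\Z$ acts on it by translating the spins.

Let $Q\in\ell^d(\Z)$ be irreducible and set $p:=\frac{d+1}{d}$. By Zachary's theorem \cite{zac83}, in the form given in \cite[Proposition 1.2]{am26}, there is a translation-equivariant bijection between $\mathscr{G}(d,Q)$ and the set $\mathscr{U}(d,Q)$ of positive solutions $u\in\ell^p(\Z)$ of
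\begin{equation}
\label{e:main}
u=(Q*u)^d .
\end{equation}
The single-site marginal of the measure given by $u$ is $u^p/\|u\|_p^p$. Nonnegative solutions $u\neq0$ are automatically positive. A solution, or the corresponding measure, is \textit{non-degenerate} if the linearization of \eqref{e:main} at $u$ has trivial kernel in $\ell^p(\Z)$.

\paragraph{Earlier results.} When $Q$ is close to $\one_{\{0\}}$, solutions were constructed by Henning and K\"ulske \cite{hk21} and by Abbondandolo, Henning, K\"ulske, and Majer \cite{ahkm24}. Away from this regime, Abbondandolo and Majer \cite{am26} proved that $\mathscr{G}(d,Q)/\Z$ has at least two elements for every irreducible $Q\in\ell^{\frac{d+1}{2}}(\Z)$. They obtained infinitely many in two situations: when a non-degenerate solution exists, and when $Q$ is supported in $\{-1,0,1\}$. They left three questions open. Is $\mathscr{G}(d,Q)/\Z$ infinite for all, or at least for generic, $Q$? Do non-degenerate solutions exist for generic $Q$? Can the planar map which governs the case of support $\{-1,0,1\}$ have a homoclinic connection? We answer all three.

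\paragraph{Infinitely many Gibbs measures.} We call $Q$ \textit{subcritical} if it is $\frac{d+1}{2}$-summable or if $Q(i)=o(|i|^{-\frac{2}{d+1}})$ for $|i|\to\infty$. Either condition implies $Q\in\ell^d(\Z)$. A \textit{ground state} is an element of $\mathscr{U}(d,Q)$ of least $p$-norm, and $\mathscr{M}\subset\ell^p(\Z)$ denotes the set of ground states.

\begin{mainthm}
\label{t:infinite}
If $Q$ is irreducible and subcritical, then $\mathscr{G}(d,Q)/\Z$ is infinite. More precisely, $\mathscr{U}(d,Q)$ is unbounded in $\ell^p(\Z)$, or $\mathscr{M}$ has the cardinality of the continuum.
\end{mainthm}

The theorem follows from a superposition result which does not need non-degeneracy. We say that $Q$ is \textit{pinned} if $\mathscr{M}$ has a non-empty compact and relatively open subset, for instance an isolated point. Multiplying $Q$ by a constant does not change $\mathscr{G}(d,Q)$, and we call $Q$ \textit{normalized} if its ground states have norm $1$. We write $\tau^a u:=u(\cdot-a)$.

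\begin{mainthm}
\label{t:superpos}
Let $Q$ be irreducible, subcritical, and normalized, and let $\mathscr{K}\neq\emptyset$ be compact and relatively open in $\mathscr{M}$. For all $\epsilon>0$ and $k\in\N$ there are integers $m$ and $N>2m$ with the following property. If $A\subset\Z$ satisfies $1\leq|A|\leq k$ and its points have mutual distance at least $N$, then there is $u\in\mathscr{U}(d,Q)$ such that:
\begin{enumerate}[(i)]
\item for each $a\in A$, the $\ell^p$-distance of $u\one_{[a-m,a+m]}$ from $\tau^a\mathscr{K}$ is at most $\epsilon$;
\item the restriction $z$ of $u$ to the complement of these intervals satisfies $\|z\|_\infty\leq\epsilon$ and $\|z\|_p\leq\epsilon|A|^{1/p}$.
\end{enumerate}
If $Q\in\ell^1(\Z)$, then $m$ and $N$ can be chosen independently of $k$.
\end{mainthm}

Alternatives between a large set of critical points and the existence of multibump solutions go back to S\'er\'e \cite{ser93} and to Coti Zelati and Rabinowitz \cite{czr91}. Our proof combines a Nehari-type constraint on each bump, a familiar device in that theory, with the splitting into large and small components used in \cite{ahkm24}.

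\paragraph{Sharpness.} One family of examples shows that the hypotheses of both theorems are needed.

\begin{mainthm}
\label{t:sharp}
For every $\alpha>\frac1d$ there is a positive interaction function $Q_\alpha$ such that $|i|^\alpha Q_\alpha(i)$ has a finite positive limit for $|i|\to\infty$ and:
\begin{enumerate}[(i)]
\item if $\alpha\leq\frac{2}{d+1}$, then $\mathscr{G}(d,Q_\alpha)$ is empty;
\item if $\alpha>\frac{2}{d+1}$, then $\mathscr{G}(d,Q_\alpha)/\Z$ has the cardinality of the continuum, and every element of $\mathscr{G}(d,Q_\alpha)$ is degenerate and has a unimodal single-site marginal.
\end{enumerate}
\end{mainthm}

By (i), in Theorem \ref{t:infinite} one can neither replace $o$ by $O$ nor increase the exponent $\frac{d+1}{2}$. By (ii), there are subcritical interaction functions for which no solution has two bumps. So pinning in Theorem \ref{t:superpos} and non-degeneracy in \cite[Theorem B]{am26} cannot simply be dropped. The functions $Q_\alpha$ are band-limited, and this gives \eqref{e:main} a continuous translation symmetry. Other lattice equations with such a symmetry are known, see e.g.\ \cite{fzk99}.

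\paragraph{Generic non-degeneracy.} The behaviour in (ii) is exceptional. The next result contains the conjecture stated after Theorem B in \cite{am26}.

\begin{mainthm}
\label{t:generic}
The irreducible interaction functions all of whose ground states are non-degenerate form an open and dense subset of the cone of nonnegative even functions in $\ell^{\frac{d+1}{2}}(\Z)$. In particular, a generic $Q$ is pinned.
\end{mainthm}

\paragraph{Absence of homoclinic connections.} For $Q=q\one_{\{0\}}+\one_{\{-1,1\}}$, the solutions of \eqref{e:main} are homoclinic orbits of the area-preserving homeomorphism
\[
\varphi(x,y)=\bigl(y,\,|y|^{\frac1d-1}y-qy-x\bigr).
\]
Let $W^s(0)$ and $W^u(0)$ be the stable and unstable sets of the origin. It is shown in \cite{am26} that they can coincide for at most finitely many $q$. For $d=2$, the numerical computations reported there find values of $q$ at which they agree up to about $10^{-10}$. Moreover, Jahnel, K\"ulske, and Rozikov \cite{jkr26} have found a whole curve of $8$-periodic orbits for $d=2$ and $q=0$, so exact coincidences do occur for this map.

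\begin{mainthm}
\label{t:connection}
For every integer $d\geq2$ and every $q\geq0$ we have $W^s(0)\neq W^u(0)$.
\end{mainthm}

Therefore \cite[Theorems C and D]{am26} hold without exceptional values of $q$. In particular, for every $q\geq0$ there is $N$ such that each non-empty finite set $A\subset N\Z$ is the set of the $|A|$ most likely spins of some measure in $\mathscr{G}(d,Q)$. This includes the models of graph homomorphisms ($q=0$) and of Lipschitz functions ($q=1$).

For holomorphic automorphisms of $\C^2$, homoclinic connections are excluded by Ushiki's theorem \cite{ush80}. It does not apply here, because the complexification of $\varphi$ is multivalued. We use instead the fact that the local stable manifold is given by a power series with coefficients in $\Z[q]$. A connection would produce integer polynomials whose values at $q$ are non-zero but too small. The scheme of the proof is Gel'fond's, see \cite{wal74}. The idea of playing the analytic continuation of a germ against the integrality of its coefficients comes from arithmetic algebraicity criteria, see \cite{bos01}.

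We do not know whether every irreducible $Q$ with bounded support is pinned.

\numberwithin{equation}{section}

\section{Ground states}
\label{s:ground}

Let $Q$ be irreducible and subcritical. Convolution by $Q$ is bounded from $\ell^p$ to $\ell^{d+1}$, and
\begin{equation}
\label{e:tail}
\text{the norm of convolution by } Q\one_{\{|i|>n\}} \text{ from } \ell^p \text{ to } \ell^{d+1} \text{ tends to } 0 \text{ for } n\to\infty.
\end{equation}
For $Q\in\ell^{\frac{d+1}{2}}$ this is Young's inequality. In the other case it follows from the inequality $\sum_{i\neq j}|i-j|^{-\frac{2}{d+1}}u(i)v(j)\leq C\|u\|_p\|v\|_p$ of \cite[Theorem 381]{hlp52}. As in \cite{am26}, set
\[
\mathscr{Q}(u):=\langle Q*u,u\rangle,\qquad \mathscr{E}(u):=\tfrac1p\|u\|_p^p-\tfrac12\mathscr{Q}(u),\qquad \mathscr{S}_+:=\{v\geq0\mid\|v\|_p=1\}.
\]
Rescale $Q$ so that $\sup_{\mathscr{S}_+}\mathscr{Q}=1$. Then $\mathscr{Q}(u)\leq\|u\|_p^2$ for all $u\in\ell^p$, and maximizers on $\mathscr{S}_+$ solve \eqref{e:main}. Every $u\in\mathscr{U}(d,Q)$ satisfies $\|u\|_p^p=\mathscr{Q}(u)\leq\|u\|_p^2$, so $\|u\|_p\geq1$. Since maximizers exist by the next lemma, they are exactly the ground states, and $Q$ is normalized. The lemma is the concentration-compactness argument of \cite{lio84} and \cite[Section 3]{am26}.

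\begin{lem}
\label{l:cc}
Let $(v_n)\subset\mathscr{S}_+$.
\begin{enumerate}[(i)]
\item If $v_n\to v$ pointwise and $\lambda:=\|v\|_p^p$, then $\limsup\mathscr{Q}(v_n)\leq\lambda^{2/p}+(1-\lambda)^{2/p}$.
\item If $\mathscr{Q}(v_n)\to1$, then a subsequence converges in $\ell^p$, after translations, to a maximizer.
\end{enumerate}
\end{lem}

\begin{proof}
Weak convergence gives $\mathscr{Q}(v_n)=\mathscr{Q}(v)+\mathscr{Q}(v_n-v)+o(1)$, and the Brezis--Lieb lemma gives $\|v_n-v\|_p^p\to1-\lambda$. This proves (i). By \eqref{e:tail} there is $l$ such that on $\mathscr{S}_+$
\[
\mathscr{Q}(v)\leq\tfrac12+\|Q\one_{[-l,l]}\|_1\|v\|_2^2\leq\tfrac12+\|Q\one_{[-l,l]}\|_1\|v\|_\infty^{2-p}.
\]
In (ii) we may therefore translate and pass to a subsequence with a pointwise limit $v\neq0$. Since $2/p>1$, (i) forces $\lambda=1$, so $v_n\to v$ in norm.
\end{proof}

\section{Superposition of ground states}
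\label{s:superpos}

In this section we prove Theorems \ref{t:superpos} and \ref{t:infinite}. Fix $0<\eta\leq\min\{\frac14,\frac\epsilon2\}$ smaller than the distance between the compact set $\mathscr{K}$ and the closed set $\mathscr{M}\setminus\mathscr{K}$, and define
\[
\mathscr{N}_\delta:=\{v\in\mathscr{S}_+\mid\mathscr{Q}(v)\geq1-\delta,\ \dist(v,\mathscr{K})\leq\eta\}.
\]

\begin{lem}
\label{l:nbhd}
If $\delta>0$ is small enough, then $\dist(v,\mathscr{K})<\eta$ for all $v\in\mathscr{N}_\delta$, and there is $m_0$ such that $\|v\one_{\{|i|>m_0\}}\|_p^p\leq5\delta$ for all $v\in\mathscr{N}_\delta$.
\end{lem}

\begin{proof}
The first claim holds because maximizing sequences approach $\mathscr{M}$, which has no point at distance $\eta$ from $\mathscr{K}$. If the second one fails, we find $v_n\in\mathscr{N}_\delta$ with $\|v_n\one_{\{|i|>n\}}\|_p^p>5\delta$ converging pointwise to some $v$. Then $\lambda:=\|v\|_p^p\leq1-5\delta$. Since $\mathscr{K}$ is compact, $\dist(v,\mathscr{K})\leq\frac14$, so $\lambda>\frac12$. As $2/p\geq\frac43$, Lemma \ref{l:cc} (i) gives $1-\delta\leq\lambda+2^{-1/3}(1-\lambda)$. Hence $\delta\geq5(1-2^{-1/3})\delta>\delta$, which is absurd.
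\end{proof}

\begin{proof}[Proof of Theorem \ref{t:superpos}]
We choose a small $\delta$, then a large $m\geq m_0$, and then a large $N>4m$. The two cases of the theorem are treated together, with the following notation.
\begin{itemize}
\item In general, $|\cdot|_s:=\|\cdot\|_s$, $\beta:=k$, and $\kappa$ is the norm of convolution by $Q$ from $\ell^p$ to $\ell^{d+1}$.
\item If $Q\in\ell^1$, then $|y|_s:=\sup_{j\in\Z}\|y\one_{[j-m,j+m]}\|_s$, $\beta:=1$, and $\kappa:=\|Q\|_1$.
\end{itemize}
In both cases $\kappa\geq1$ and $|Q*y|_{d+1}\leq\kappa|y|_p$. In the second case none of the choices below involves $k$. Set $\rho:=\delta/(100\kappa)$ and $W:=A+[-m,m]$, and take $L$ with $W\subset[-L,L]$. Consider the compact sets
\[
\mathscr{V}:=\{v\in\mathscr{N}_\delta\mid\operatorname{supp}v\subset[-m,m]\},\quad
\mathscr{Z}:=\{z\geq0\mid\operatorname{supp}z\subset[-L,L]\setminus W,\ |z|_p\leq\rho\}.
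\]
By truncating and normalizing an element of $\mathscr{K}$, we see that for $m$ large $\mathscr{V}$ contains some $v^*$ with $\mathscr{Q}(v^*)\geq1-\frac\delta2$. We study $\mathscr{E}$ on the functions
\[
u=\sum_{a\in A}t_a\,\tau^av_a+z,\qquad t_a\in[1-\eta,1+\eta],\quad v_a\in\mathscr{V},\quad z\in\mathscr{Z}.
\]

\medskip\noindent\textit{Step 1: two estimates.} Write $v_a=v_a'+v_a''$ with $v_a':=v_a\one_{[-m_0,m_0]}$, and let $R_m$ be the restriction of $Q*\one_{[-m_0,m_0]}$ to $\{|i|>m\}$. Outside of $W$ we have $Q*\tau^av_a'\leq\tau^aR_m$. The norm $|\sum_a\tau^aR_m|_{d+1}$ is at most $k\|R_m\|_{d+1}$ in the first case and at most $\|R_m\|_1$ in the second one, so it is at most $\delta^{1/p}$ for $m$ large. By Lemma \ref{l:nbhd}, $|\sum_a\tau^av_a''|_p\leq\beta(5\delta)^{1/p}$. Thus $|\one_{\Z\setminus W}\,Q*u|_{d+1}\leq13\kappa\beta\,\delta^{1/p}$. Since $d/p>1$, for $\delta$ small we obtain
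\begin{equation}
\label{e:selfmap}
|\one_{\Z\setminus W}\,(Q*u)^d|_p\leq(13\kappa\beta)^d\delta^{d/p}\leq\rho.
\end{equation}
Next we take $N$ so large that
\begin{equation}
\label{e:far}
\sum_{b\in A\setminus\{a\}}\ \sum_{|i|,|j|\leq m}Q(a-b+i-j)\leq\frac{\delta}{100}\qquad\forall a\in A.
\end{equation}
The interaction $I_a:=\langle\tau^av_a,Q*(u-t_a\tau^av_a)\rangle$ of one bump with the rest then satisfies
\begin{equation}
\label{e:inter}
0\leq I_a\leq\kappa\rho+\tfrac{2}{100}\delta=\tfrac{3}{100}\delta.
\end{equation}

\medskip\noindent\textit{Step 2: maximization in $t$.} We have
\begin{equation}
\label{e:onebump}
\mathscr{E}(u)=\tfrac1pt_a^p-\tfrac12t_a^2\,\mathscr{Q}(v_a)-t_aI_a+\text{terms independent of }(t_a,v_a).
\end{equation}
The Hessian of $\mathscr{E}$ in $t$ has diagonal entries $\frac1dt_a^{1/d-1}-\mathscr{Q}(v_a)\leq-\frac13+\delta$. By \eqref{e:far}, the absolute values of the other entries in a row add up to at most $\delta/100$. So $\mathscr{E}$ is strictly concave in $t$. Moreover, $\partial_{t_a}\mathscr{E}=t_a^{1/d}-t_a+O(\delta)$ is positive for $t_a=1-\eta$ and negative for $t_a=1+\eta$. Hence $\mathscr{E}$ has a unique maximizer $t(v,z)$, which is interior. Let $J(v,z)$ be the maximum. By the uniqueness of the maximizer, the one-sided derivative of $J$ along a $C^1$ path equals that of $\mathscr{E}$ with $t$ frozen at $t(v,z)$.

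\medskip\noindent\textit{Step 3: minimization in $(v,z)$.} Let $(v,z)$ minimize $J$ on $\mathscr{V}^A\times\mathscr{Z}$, and let $u$ be the corresponding function with $t=t(v,z)$. Suppose that $\mathscr{Q}(v_a)=1-\delta$ for some $a$. By \eqref{e:inter} and \eqref{e:onebump}, replacing $v_a$ by $v^*$ lowers $\mathscr{E}$ by at least $(\frac14t_a^2-\frac{3}{100}t_a)\delta>0$ for every $t$. This contradicts minimality. Together with Lemma \ref{l:nbhd}, this shows that both inequalities in the definition of $\mathscr{N}_\delta$ are strict at every $v_a$.

Set $u':=\one_{[-L,L]}(Q*u)^d$ and $u_s:=(1-s)u+su'$. For small $s\geq0$, the normalized restriction of $u_s$ to $[a-m,a+m]$ lies in $\tau^a\mathscr{V}$. The restriction of $u_s$ to $\Z\setminus W$ lies in $\mathscr{Z}$, by \eqref{e:selfmap} and convexity. Since $(v,z)$ is a minimizer and $\partial_{t}\mathscr{E}=0$, we get
\[
0\leq\di\mathscr{E}(u)[u'-u]=\sum_{|i|\leq L}\bigl(u(i)^{1/d}-u'(i)^{1/d}\bigr)\bigl(u'(i)-u(i)\bigr).
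\]
Hence $u=u'$, that is, \eqref{e:main} holds on $[-L,L]$.

\medskip\noindent\textit{Step 4: the limit $L\to\infty$.} The function $u$ satisfies (i) because $2\eta\leq\epsilon$, and $\|z\|_\infty\leq\rho$. In the first case also $\|z\|_p\leq\rho$. In the second one $z\leq\rho^{1/2}z^{1/d}\leq\rho^{1/2}\,Q*u$, so
\[
\|z\|_p\leq\kappa\rho^{1/2}\bigl(2|A|^{1/p}+\|z\|_p\bigr).
\]
Thus (ii) holds for $\delta$ small. These bounds do not depend on $L$, so a sequence of such functions with $L\to\infty$ converges weakly in $\ell^p$. Since $Q\in\ell^{d+1}$, the limit solves \eqref{e:main}. It is not zero and satisfies (i) and (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:infinite}]
If $Q$ is pinned, Theorem \ref{t:superpos} with $\epsilon=\frac12$ and $|A|=k$ gives solutions with $\|u\|_p\geq\frac12k^{1/p}$ for every $k$. Otherwise $\mathscr{M}$ is a non-empty closed subset of $\ell^p$ without isolated points, so it has the cardinality of the continuum. Since translations preserve the norm and have countable orbits, $\mathscr{G}(d,Q)/\Z$ is infinite in both cases.
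\end{proof}

\section{Band-limited interaction functions}
\label{s:band}

Here we prove Theorem \ref{t:sharp}. The spectrum of a bounded function on $\R$ is the support of its Fourier transform. Let $\chi\neq0$ be a real even Schwartz function with spectrum in $[-\frac1{2d},\frac1{2d}]$, and set
\[
K(t):=\int_{|t|}^\infty s\,\chi(s)^2\,\di s,\qquad Q(t):=\int_0^1\lambda^{\alpha-1}K(\lambda t)\,\di\lambda .
\]
Since $K'(t)=-t\chi(t)^2$ and $\chi$ is analytic, $K$ and $Q$ are positive, even, strictly decreasing on $[0,\infty)$, and have spectrum in $[-\frac1d,\frac1d]$. Moreover, $|t|^\alpha Q(t)$ tends to $\int_0^\infty s^{\alpha-1}K(s)\,\di s$, and
\begin{equation}
\label{e:dil}
tQ'+\alpha Q=K.
\end{equation}
Consequently $|tQ'|\leq\alpha Q$ and $|Q'|\leq CQ$. We take $Q_\alpha:=Q|_\Z$.

\paragraph{The continuous equation.} Let $u\in\mathscr{U}(d,Q_\alpha)$ and $x(t):=\sum_jQ(t-j)u(j)$. Then $x^d=u$ on $\Z$ and $|x'|\leq Cx$. So $x$ is in $L^{d+1}(\R)$ and vanishes at infinity, and its spectrum lies in $[-\frac1d,\frac1d]$. If $\phi$ is continuous, has spectrum in $(-2\pi,2\pi)$, and satisfies $\sum_j\sup_{[j,j+1]}|\phi|<\infty$, then Poisson summation gives $\sum_j\phi(j+\theta)=\int\phi$ for all $\theta$. Applying this to $\phi=Q(t-\cdot)\,x^d$, we find
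\begin{equation}
\label{e:cont}
x(t)=\sum_{j\in\Z}Q(t-j-\theta)\,x(j+\theta)^d=\int_\R Q(t-s)\,x(s)^d\,\di s\qquad\forall t,\theta\in\R .
\end{equation}
Thus $u_\theta:=x(\cdot+\theta)^d|_\Z$ is a non-constant $C^1$ curve in $\mathscr{U}(d,Q_\alpha)$ through $u$. Its derivative at $\theta=0$ solves the linearized equation. It is not zero, because Poisson summation gives $\sum_jx'(j)^2x(j)^{d-1}=\int(x')^2x^{d-1}>0$. So $u$ is degenerate and lies in a continuum of solutions.

\paragraph{A Pohozaev identity.} Let $\psi(t):=\max\{-R,\min\{t,R\}\}$. By \eqref{e:cont} and the oddness of $Q'$,
\[
-\frac1{d+1}\int_{-R}^Rx^{d+1}=\int\psi\,x'x^d=\frac12\iint\bigl(\psi(t)-\psi(s)\bigr)Q'(t-s)\,x(t)^dx(s)^d\,\di t\,\di s .
\]
The last integrand is dominated by $\alpha Q(t-s)x(t)^dx(s)^d$, whose integral is $\alpha\int x^{d+1}$. Letting $R\to\infty$ and using \eqref{e:dil}, we obtain
\[
\Bigl(\alpha-\frac2{d+1}\Bigr)\int x^{d+1}=\iint K(t-s)\,x(t)^dx(s)^d\,\di t\,\di s>0 .
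\]
This proves (i). For $\alpha>\frac2{d+1}$, solutions exist by Lemma \ref{l:cc}, and it remains to prove that they are unimodal.

\paragraph{Unimodality.} We use the method of moving planes in the integral form of Chen, Li, and Ou \cite{clo06}. Let $x_\lambda(t):=x(2\lambda-t)$ and $E_\lambda:=\{t>\lambda\mid x(t)>x_\lambda(t)\}$. For $t>\lambda$,
\begin{equation}
\label{e:planes}
x(t)-x_\lambda(t)=\int_\lambda^\infty\bigl(Q(t-s)-Q(t+s-2\lambda)\bigr)\bigl(x(s)^d-x_\lambda(s)^d\bigr)\,\di s,
\end{equation}
where the kernel is positive and at most $Q(t-s)$. By the inequalities of Young and H\"older,
\[
\|x-x_\lambda\|_{L^{d+1}(E_\lambda)}\leq d\,\|Q\|_{L^{(d+1)/2}}\,\|x\|_{L^{d+1}(E_\lambda)}^{d-1}\,\|x-x_\lambda\|_{L^{d+1}(E_\lambda)}.
\]
So $E_\lambda$ is empty as soon as $\|x\|_{L^{d+1}(E_\lambda)}$ is small, and in particular for $\lambda$ large. Let $\lambda_0$ be the infimum of the numbers beyond which all the $E_\lambda$ are empty. Then $x$ is non-increasing on $(\lambda_0,\infty)$, so $\lambda_0$ is finite, and $x\leq x_{\lambda_0}$ on this half-line. If $x\neq x_{\lambda_0}$, this inequality is strict by \eqref{e:planes}. Then $\one_{E_\lambda}\to0$ almost everywhere for $\lambda\uparrow\lambda_0$, so $E_\lambda$ is empty for $\lambda$ close to $\lambda_0$, a contradiction. Hence $x$ is symmetric about $\lambda_0$ and unimodal. This proves Theorem \ref{t:sharp}.

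\section{Generic non-degeneracy}
\label{s:generic}

In this section we prove Theorem \ref{t:generic}. We use the variable $x=u^{1/d}\in\ell^{d+1}$, and call $x$ a ground state when $u$ is one. The maps
\[
\mathscr{F}_Q(x):=x-Q*x^d,\qquad\mathscr{A}_Q(x):=\tfrac1p\sum x^{d+1}-\tfrac12\langle Q*x^d,x^d\rangle
\]
are continuous polynomials in $(Q,x)\in\ell^{\frac{d+1}2}\times\ell^{d+1}$, and for $Q$ even
\begin{equation}
\label{e:grad}
\di\mathscr{A}_Q(x)[y]=d\,\langle\mathscr{F}_Q(x),x^{d-1}y\rangle .
\end{equation}
At a positive zero $x$ of $\mathscr{F}_Q$, the operator $Ly:=y-d\,Q*(x^{d-1}y)$ is Fredholm of index zero, and $x^d$ is non-degenerate exactly when $\ker L=0$, see \cite[Section 4]{am26}. Since $L$ is symmetric for the scalar product $\sum x^{d-1}yy'$, its range is the orthogonal complement of its kernel.

\begin{lem}
\label{l:cubic}
If $x$ is a ground state and $y\in\ker L$, then $Q*(x^{d-2}y^2)\in\ran L$.
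\end{lem}

\begin{proof}
For $y'\in\ker L$ we have $d\,\langle Q*(x^{d-2}y^2),x^{d-1}y'\rangle=\sum x^{d-2}y^2y'$. By polarization, it is enough to show that $c:=\sum x^{d-2}y^3$ vanishes. By \eqref{e:grad},
\[
\mathscr{A}_Q(x+sy)=\mathscr{A}_Q(x)-\tfrac13\tbinom d2c\,s^3+O(s^4).
\]
Normalize $Q$ and set $n(s):=\sum|x+sy|^{d+1}$. Since $x>0$, dominated convergence gives $n(s)=\sum(x+sy)^{d+1}+o(s^3)$. As $Lx=(1-d)x$ is orthogonal to $y$, we get $n(s)=1+O(s^2)$. Therefore
\[
\mathscr{A}_Q(x+sy)\geq\tfrac1pn(s)-\tfrac12n(s)^{2/p}+o(s^3)=\mathscr{A}_Q(x)+o(s^3),
\]
and $c=0$.
\end{proof}

To first order, a variation of $Q$ sees only the autocorrelation $u*\check u$, where $\check u(i):=u(-i)$. This determines $|\hat u|$ but not the phase of $\hat u$, so the usual transversality argument fails. We recover the phase by choosing the tail of $Q$ appropriately.

Set $\omega(i):=(1+|i|)^{-2}$. We say that an irreducible $Q$ has a \textit{universal tail} if $Q=Q_0+\omega\rho$, where $Q_0$ has bounded support and $\rho:\Z\to[0,\epsilon]$, $\epsilon>0$, is even and has the following property: every $\sigma:\Z\to[0,\epsilon]$ with bounded support is a pointwise limit of translates $\rho(n_k+\cdot)$ with $n_k\to\infty$. Such a $\rho$ is obtained by concatenating all finite words in $\mathbb{Q}\cap[0,\epsilon]$. Functions with a universal tail are dense.

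\begin{lem}
\label{l:jet}
Let $Q$ have a universal tail. Let $\bx=x+sy+s^2y_2$, with $x,y,y_2\in\ell^{d+1}$ and $x>0$, be a solution of $\bx=Q*\bx^d$ with values in the ring $\R[s]/(s^3)$, and set $\bu:=\bx^d$. If $\bu*\check\bu$ is independent of $s$, then $y=0$.
\end{lem}

\begin{proof}
\textit{Asymptotics.} For $n$ large, $Tf:=Q*(\one_{\{|i|>n\}}\bx^{d-1}f)$ is a contraction both on $\ell^\infty$ and on the space $\omega\ell^\infty$. Since $(I-T)\bx$ lies in $\omega\ell^\infty$, so does $\bx$. For $k\geq1$, write $f\sim_ka$ if $a$ is bounded and $f=\omega^k(a+o(1))$ at $\pm\infty$. Splitting the sum over $j$ which defines $(f*g)(i)$ into the ranges $|j|\leq|i|/2$, $|i-j|<|i|/2$, and the rest, and using dominated convergence, we see that
\[
f\sim_ka,\quad g\sim_kb\qquad\Longrightarrow\qquad f*g\sim_ka*g+f*b .
\]
From $Q\sim_1\rho$ and $\bu\sim_10$ we get $\bx\sim_1\rho*\bu$, and hence
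\begin{equation}
\label{e:asy}
\bu\sim_d(\rho*\bu)^d,\qquad\bu*\check\bu\sim_d(\rho*\bu)^d*\check\bu+\bu*(\rho*\check\bu)^d .
\end{equation}
Evaluating the second relation along $(n_k)$, we find that
\[
\langle(\sigma*\bu)^d,\bu\rangle+\langle(\sigma*\check\bu)^d,\check\bu\rangle
\]
is independent of $s$ for every $\sigma$ as above. This is a homogeneous polynomial in $\sigma$ with symmetric coefficients $\mathbf{c}(n)+\mathbf{c}(-n)$, $n\in\Z^d$, where $\mathbf{c}(n):=\sum_j\bu(j)\prod_l\bu(j-n_l)$. Taking the Fourier transform in $n$, we conclude that
\begin{equation}
\label{e:bispec}
\operatorname{Re}\Bigl(\hat\bu(\xi_1+\dots+\xi_d)\,\overline{\hat\bu(\xi_1)\cdots\hat\bu(\xi_d)}\Bigr)\quad\text{is independent of }s .
\end{equation}

\smallskip\noindent\textit{The open set $\Sigma:=\{\hat u\neq0\}\subset\R/2\pi\Z$, where $u:=x^d$, is dense.} Note that $0\in\Sigma$. Let $\hat\phi$ be smooth and supported outside of $\overline\Sigma$. Then $\phi*u=0$ and $\phi\sim_d0$, so \eqref{e:asy} shows that $\phi*(\rho*u)^d$ vanishes at infinity. Hence $\phi*(\sigma*u)^d=0$ for every $\sigma$, and $\phi*\prod_l\tau^{n_l}u=0$ for every $n\in\Z^d$. The Fourier transform in $n$ gives $\hat\phi(\xi_1+\dots+\xi_d)\prod_l\hat u(\xi_l)=0$. Taking $\xi_l=0$ for $l\geq3$, we get $\Sigma+\Sigma\subset\overline\Sigma$. So $\overline\Sigma$ is closed under addition and contains a neighbourhood of $0$. It is therefore the whole circle.

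\smallskip\noindent\textit{The phase.} As $|\hat\bu|^2$ is independent of $s$, on $\Sigma$ we can write $\hat\bu=\hat u\,e^{i(s\theta+s^2\theta_2)}$ with real continuous functions $\theta,\theta_2$ vanishing at $0$. Let $\xi$, $\xi'$, $\xi+\xi'$ be in $\Sigma$. By \eqref{e:bispec}, $\operatorname{Re}(Be^{i(sa+s^2b)})$ is independent of $s$, where $B\neq0$, $b$ is real, and $a=\theta(\xi+\xi')-\theta(\xi)-\theta(\xi')$. If $a\neq0$, the coefficient of $s$ gives $\operatorname{Im}B=0$, and then that of $s^2$ gives $\operatorname{Re}B=0$. So $a=0$.

Now let $\xi'\in\Sigma$ have finite order $l$. Since $\Sigma$ is open and dense, there is $\xi$ with $\xi+j\xi'\in\Sigma$ for all $j$. Summing over this cycle gives $l\,\theta(\xi')=0$. By continuity $\theta=0$. So the coefficient $d\,x^{d-1}y$ of $s$ in $\bu$ vanishes, and $y=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:generic}]
Irreducibility is an open and dense condition. For $Q$ irreducible, let $m(Q)$ be the largest dimension of $\ker L$ at a ground state. If $Q_n\to Q$, then the ground states of $Q_n$, divided by their norms, form a maximizing sequence for $Q$. By Lemma \ref{l:cc}, a subsequence of them converges after translations to a ground state of $Q$. Hence $m(\cdot)$ is finite and upper semicontinuous, and $\{m(\cdot)=0\}$ is open.

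Let $m$ be the minimum of $m(\cdot)$ on a non-empty open set of irreducible functions, and suppose that $m\geq1$. The minimum is attained on an open set, and hence at some $Q$ with a universal tail. Let $x$ be a ground state of $Q$ whose kernel $E:=\ker L$ has dimension $m$. Lyapunov--Schmidt reduction gives, for even $Q'$ near $Q$ and $\xi\in E$ near $0$, a smooth map $x(Q',\xi)\in x+\xi+\ran L$ with $x(Q,0)=x$ and
\[
\mathscr{B}(Q',\xi):=\mathscr{F}_{Q'}(x(Q',\xi))\in E .
\]
All the zeros of $\mathscr{F}_{Q'}$ near $x$ have the form $x(Q',\xi)$.

\smallskip\noindent\textit{Claim 1. If $x(Q',\xi)$ is a ground state of $Q'$ with an $m$-dimensional kernel, then $\mathscr{B}$, $\partial_\xi\mathscr{B}$, and $\partial_\xi^2\mathscr{B}$ vanish at $(Q',\xi)$.}

Let $L'$ be the linearization at this ground state. It is close to $L$, so $E+\ran L'=\ell^{d+1}$, and the sum is direct because $\ran L'$ has codimension $m$. Thus $\partial_\xi\mathscr{B}=L'\partial_\xi x$ vanishes, and $\partial_\xi x$ takes values in $\ker L'$. By Lemma \ref{l:cubic}, $\partial_\xi^2\mathscr{B}$ takes values in $\ran L'$, so it vanishes too.

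\smallskip\noindent\textit{Claim 2. There is an even $R$ with bounded support such that $\mathscr{B}$ or $\partial_\xi\mathscr{B}$ has a non-zero derivative at $(Q,0)$ in the direction $(R,0)$.}

Assume the contrary and fix $y\in E\setminus\{0\}$. By Claim 1, for every such $R$
\[
\mathscr{B}(Q+tR,sy)=O(|s|^3+|t|s^2+t^2).
\]
Set $a(t,s):=\mathscr{A}_{Q+tR}(x(Q+tR,sy))$. By \eqref{e:grad}, $\partial_sa$ obeys the same bound, so $\partial_ta(0,s)=\partial_ta(0,0)+O(s^3)$. Again by \eqref{e:grad},
\[
\partial_ta(0,s)=-\tfrac12\langle R*u_s,u_s\rangle+O(s^3),\qquad u_s:=x(Q,sy)^d .
\]
Since $R$ is arbitrary, the $2$-jet $\bx$ of $s\mapsto x(Q,sy)$ satisfies the assumptions of Lemma \ref{l:jet}. Its linear term is $y\neq0$, a contradiction.

\smallskip
By Claim 2, some scalar component $\beta$ of $(\mathscr{B},\partial_\xi\mathscr{B})$ has a non-vanishing derivative in the direction $(R,0)$ on a neighbourhood of $(Q,0)$. The ground states of $Q$ with an $m$-dimensional kernel form a compact set modulo translations, so finitely many such neighbourhoods cover them. Let $H$ be the finite-dimensional space of even functions supported in an interval which contains the supports of the corresponding $R$'s.

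Let $R'\in H$ be small and nonnegative. Then $m(Q+R')=m$, and a ground state realizing this dimension lies, after a translation, in one of the chosen neighbourhoods. By Claim 1, $\beta=0$ and $\partial_\xi\beta=0$ at the corresponding point. So $R'$ is a critical value of the projection to $H$ of one of the finitely many smooth hypersurfaces $\{\beta=0\}\subset H\times E$. Since these $R'$ form a set of positive measure, this contradicts Sard's theorem. Hence $m=0$, which proves density. Finally, non-degenerate ground states are isolated, so $Q$ is pinned when $m(Q)=0$.
\end{proof}

\section{An auxiliary polynomial}
\label{s:aux}

This section contains the algebraic part of the proof of Theorem \ref{t:connection}. We fix $q\geq0$, and $C$ denotes constants which depend only on $d$ and $q$. For $Q=q\one_{\{0\}}+\one_{\{-1,1\}}$ and $x_i=u(i)^{1/d}$, equation \eqref{e:main} reads
\begin{equation}
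\label{e:rec}
x_i=x_{i-1}^d+qx_i^d+x_{i+1}^d .
\end{equation}
Let $t$ be an indeterminate. The equation
\begin{equation}
\label{e:h}
h=z^d+t\,h^d+(h\circ h)^d
\end{equation}
determines recursively a unique power series $h$ without constant term. It lies in $\Z[t][[z^d]]$ and starts with $z^d$. Let $z_i=z^{d^i}+\dots$ be the $i$-th iterate of $h$, with $z_0=z$. We work with the three series
\[
\phi_1:=z_0-tz_0^d-z_1^d,\qquad\phi_2:=z_0^d,\qquad\phi_3:=\sum_{i\geq0}z_i^{d+1}.
\]
For $t=q$, the pair $(\phi_1,\phi_2)$ parametrizes the local stable manifold of $\varphi$, and $\phi_3$ is the sum of $u^p$ over the forward orbit. We write $\phi:=(\phi_1,\phi_2,\phi_3)$.

If $n=\sum n_id^i$ is the expansion of $n\geq0$ in base $d$, set $e_n:=\prod_iz_i^{n_i}=z^n+\dots$. Every element of $\Z[t][[z]]$ is uniquely a sum $\sum_n\lambda_ne_n$ with $\lambda_n\in\Z[t]$.

On $\Z[t]$ we use the submultiplicative norm $\|\sum a_jt^j\|:=\sum|a_j|2^j$. For $\lambda\neq0$, we have $\deg\lambda\leq\log_2\|\lambda\|$ and $|\lambda(q)|\leq\|\lambda\|^C$. If $\lambda'$ divides $\lambda$ in $\Z[t]$, then the Mahler measure of $\lambda'$ is at most that of $\lambda$, and hence
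\begin{equation}
\label{e:mahler}
\|\lambda'\|\leq4^{\deg\lambda}\|\lambda\|\leq\|\lambda\|^3 .
\end{equation}

\begin{lem}
\label{l:coeff}
If $0\leq\alpha_1,\alpha_2,\alpha_3<k$, then $\phi_1^{\alpha_1}\phi_2^{\alpha_2}\phi_3^{\alpha_3}=\sum_n\lambda_{n,\alpha}e_n$ with $\|\lambda_{n,\alpha}\|\leq(n+2)^{Ck}$.
\end{lem}

\begin{proof}
By \eqref{e:h}, $z_i^d=z_{i+1}-tz_{i+1}^d-z_{i+2}^d$. Iterating, we find
\begin{equation}
\label{e:reduce}
z_i^d=\sum_{j\geq1}\beta_jz_{i+j},\qquad\beta_0=0,\quad\beta_1=1,\quad\beta_{j+1}=-t\beta_j-\beta_{j-1},
\end{equation}
and $\|\beta_j\|\leq3^{j-1}$. Let $N\geq1$ be minimal with $n<d^N$. We work modulo $z^{d^N}$, where $z_i=0$ for $i\geq N$. The given product is then a polynomial in $z_0,\dots,z_{N-1}$ of degree at most $3k(d+1)$, and the norms of its coefficients add up to at most $4^{3kN}$. Applying \eqref{e:reduce} to a monomial lowers its degree and multiplies the sum of the norms by at most $3^N$. After at most $3k(d+1)$ rounds only monomials $e_l$ are left. So $\|\lambda_{n,\alpha}\|\leq e^{CkN}$.
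\end{proof}

For $P\in\C[a,b,c]$, let $\nu(P)\in\{0,1,\dots,\infty\}$ be the order at $z=0$ of the series $P(\phi)$ with $t=q$. We compute degrees by giving weight $1$ to $a,b$ and weight $2$ to $c$.

\begin{lem}
\label{l:zero}
If $P\neq0$, then $\nu(P)\leq C(\deg P)^4$.
\end{lem}

\begin{proof}
Define polynomials $P_0,\dots,P_{d-1}$ by
\begin{equation}
\label{e:Pj}
P(z-qz^d-b,\,z^d,\,c+z^{d+1})=\sum_{j=0}^{d-1}z^jP_j(z^d,b,c).
\end{equation}
Giving $z$ the weight $1/d$, we see that $\deg P_j\leq\deg P-j/d$. Since $\phi\circ h=(z^d,h^d,\phi_3-z^{d+1})$, we have $P(\phi)=\sum_jz^jP_j(\phi\circ h)$. The exponents of $z$ in the $j$-th term are congruent to $j$ modulo $d$, so different terms do not cancel. Hence
\begin{equation}
\label{e:order}
\nu(P)+1\leq d\,(\nu(P_j)+1)\qquad\forall j .
\end{equation}

Suppose that $P_j=0$ for all $j\geq1$. Then \eqref{e:Pj} does not change if we multiply $z$ by a $d$-th root of unity $\zeta\neq1$. So $P(\cdot,z^d,\cdot)$ is invariant under the translation by $(\zeta-1)z\cdot(1,z^d)$. Being a polynomial, it is constant in this direction, that is, $DP=0$ for $D:=\partial_a+b\,\partial_c$. Thus $P=R(b,c-ab)$ for some polynomial $R$, and
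\[
P_0=R(a,c+ab+qa^2),\qquad DP_0=\partial_1R+2(b+qa)\,\partial_2R .
\]
As $a$, $b$, and $c+ab+qa^2$ are algebraically independent, $DP_0=0$ only if $P$ is constant.

Therefore, if $P$ is not constant, applying the construction once or twice gives $\tilde P\neq0$ with
\begin{equation}
\label{e:descent}
\deg\tilde P<\deg P,\qquad\nu(P)+1\leq d^2(\nu(\tilde P)+1).
\end{equation}
If $P$ does not involve $c$, neither does $\tilde P$.

We now prove that $\nu(P)\leq C(\deg P)^e$ on $\C[a]$, $\C[a,b]$, and $\C[a,b,c]$, with $e=1,2,4$ respectively. The first case is clear, because $\phi_1=z+\dots$. In the other two, since $\nu$ and $\deg$ are additive, we may assume that $P$ is irreducible and involves the last variable. Then $P$ and $\tilde P$ are coprime. The ideal which they generate contains a polynomial $R\neq0$ of degree at most $2(\deg P)^2$ which does not involve the last variable: take their resultant, or $\tilde P$ itself if it does not involve that variable. Thus $\min\{\nu(P),\nu(\tilde P)\}\leq\nu(R)$, and we conclude by \eqref{e:descent} and the previous case.
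\end{proof}

\begin{prop}
\label{p:aux}
For every large $k$ there are $P\in\R[a,b,c]$, with partial degrees less than $k$ and coefficients bounded by $k^{Ck}$, an integer $\nu\in[k^3/5,Ck^4]$, and $\lambda_n\in\Z[t]$ such that for $t=q$
\[
P(\phi)=\sum_{n\geq\nu}\lambda_n(q)\,e_n,\qquad\lambda_\nu(q)\neq0,\qquad\|\lambda_n\|\leq\bigl(k(n+2)\bigr)^{Ck}.
\]
\end{prop}

\begin{proof}
Let $T:=\lfloor k^3/4\rfloor$. By Lemma \ref{l:coeff}, there is an integer $\Delta\leq Ck\log k$ with $\|\lambda_{n,\alpha}\|\leq2^\Delta$ for $n<T$. We look for $k^3$ polynomials $p_\alpha\in\Z[t]$ of degree less than $\Delta$ such that $\lambda_n:=\sum_\alpha p_\alpha\lambda_{n,\alpha}$ vanishes for $n<T$. This is a system of at most $2\Delta T$ linear equations in $k^3\Delta\geq4\Delta T$ unknowns, with integer coefficients bounded by $2^\Delta$. By Siegel's lemma, it has a non-zero integer solution bounded by $k^3\Delta2^\Delta$. Hence $\|p_\alpha\|\leq k^{Ck}$.

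Divide the $p_\alpha$ by their greatest common divisor. The equations still hold, and by \eqref{e:mahler} so does the bound, with a larger $C$. Now the $p_\alpha$ have no common root, so $P:=\sum_\alpha p_\alpha(q)\,a^{\alpha_1}b^{\alpha_2}c^{\alpha_3}$ is not zero. Take $\nu:=\nu(P)\geq T$ and apply Lemmas \ref{l:coeff} and \ref{l:zero}.
\end{proof}

\section{Absence of homoclinic connections}
\label{s:connection}

We now prove Theorem \ref{t:connection}. We use two classical results.

\smallskip\noindent\textit{Gel'fond's criterion}, in a special case (see \cite{bro74} or \cite[Chapter 5]{wal74}). Let $q\in\C$ and $\gamma>0$. Suppose that for all large $k$ there is a non-zero $\lambda^{(k)}\in\Z[t]$, of degree and logarithmic height $O(k\log k)$, with $|\lambda^{(k)}(q)|\leq e^{-\gamma k^3}$. Then $\lambda^{(k)}(q)=0$ for all large $k$.

\smallskip\noindent\textit{The two-constants theorem.} Let $\Omega\subset\C$ be a bounded domain, $J\subset\Omega$ a compact segment of positive length, and $K\subset\Omega$ a compact set. Then there is $\theta>0$ such that $\sup_K|F|\leq(\sup_J|F|)^\theta(\sup_\Omega|F|)^{1-\theta}$ for every bounded holomorphic function $F$ on $\Omega$.

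\smallskip
We also need the following facts from \cite[Theorem 6.3, Addendum 6.4, and Section 8]{am26}. There are numbers $0<s<r$ and an increasing homeomorphism $f:[0,r]\to[0,s]$, analytic on $[0,r)$, such that $f(y)=y^d+\dots$ near $0$, $f(y)<y$ for $y>0$, and
\[
f(y)=\bigl(y+qf(y)+f(f(y))\bigr)^d .
\]
The function $g(y):=y^{1/d}-qy-f(y)$ is strictly decreasing on $[s,r]$, satisfies $g(s)=r$, and has a fixed point $x_*\in(s,r)$. If the graph of $g$ near $x_*$ has no subarc in common with its mirror image in the diagonal, then $W^s(0)\neq W^u(0)$, by \cite[Lemmas 8.2 and 11.1]{am26}.

Assume from now on that $W^s(0)=W^u(0)$, and set $t=q$ in the series of Section \ref{s:aux}.

\paragraph{Parametrization of the connection.} By the last fact and by analyticity, $g\circ g=\mathrm{id}$ on the interval $\{y\in(s,r)\mid g(y)>s\}$. Letting $y\downarrow s$ we get $g(r)=s$, so $g$ is an involution of $[s,r]$. Hence, for every $y\in[s,r]$ and $j\in\Z$, the formulas
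\begin{equation}
\label{e:family}
u(j+n):=f^n(y),\qquad u(j-1-n):=f^n(g(y)),\qquad n\geq0,
\end{equation}
define a positive solution of \eqref{e:main}. Here $f^n$ is the $n$-th iterate. Since $f(r)=s$, every small positive number has the form $f^n(y)$ with $y\in[s,r]$.

The function $z^d+qf(z^d)+f(f(z^d))$ solves \eqref{e:h}. So $h$ converges near $0$, and $h(z)^d=f(z^d)$. By B\"ottcher's theorem, there is a unique holomorphic germ $X(w)=w+O(w^2)$ with $h(X(w))=X(w^d)$, and it has real coefficients. For $w\in(0,1)$, the numbers $X(w^{d^i})^d$ with $i$ large form an orbit of $f$, and hence the tail of one of the solutions \eqref{e:family}. Let $(x_i(w))_{i\in\Z}$ be the corresponding positive solution of \eqref{e:rec}. Solving \eqref{e:rec} backwards shows that it is unique and that each $x_i$ is analytic on $(0,1)$. Moreover, $x_0=X$ for small $w$. Thus $X$ extends analytically to $[0,1)$, and $x_i(w)=X(w^{d^i})$ for all $i$.

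Since $\log w=\lim_{i\to\infty}d^{-i}\log x_i(w)$ and $u(j+n)\leq f^n(r)$, the index $j$ in \eqref{e:family} tends to $+\infty$ for $w\to1$. Consequently $X(w)\to0$ for $w\to1$. Choose $\delta>0$ so that $h$ and $\phi_3\circ h$ are holomorphic near $\{|z|\leq\delta\}$, and $|h(z)|\leq|z|/2$ there. Then there is $w_0<1$ such that
\begin{equation}
\label{e:left}
0<X(w)\leq\delta/2,\qquad x_{-i}(w)=z_i(X(w))\qquad\forall i\geq0,\ \forall w\in[w_0,1).
\end{equation}

The sum $W:=\sum_ix_i(w)^{d+1}$ is constant on $[w_0,1)$. Indeed, both tails and their derivatives decay faster than exponentially, locally uniformly in $w$, and
\[
\langle x^d,\dot x\rangle=\langle x^d,Q*(d\,x^{d-1}\dot x)\rangle=d\,\langle x^d,\dot x\rangle,
\]
so $\dot W=0$.

\paragraph{A first estimate.} Let $P$, $\nu$, and $\lambda_n$ be given by Proposition \ref{p:aux}, and set
\[
\Phi(w):=P\Bigl(x_0-qx_0^d-x_1^d,\ x_0^d,\ \sum_{i\geq0}x_i^{d+1}\Bigr),\qquad x_i=X(w^{d^i}).
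\]
Given $w_1\in(0,1)$, choose a domain $\Omega\supset[0,w_1]$, with closure in the open unit disc, such that all the $x_i$ with $i\geq0$ are holomorphic near $\overline\Omega$. This is possible, because $w^{d^i}$ is close to $0$ for $i$ large. The bound $X(w)/w=1+O(w)$ shows that the functions $e_n(w):=\prod_ix_i^{n_i}$ satisfy $|e_n(w)|\leq C_1|w|^n$ on $\Omega$. Here and below, $C_1$ may also depend on $\Omega$, but not on $k$ or $n$.

The series $\sum_{n\geq\nu}\lambda_n(q)e_n(w)$ therefore converges uniformly on $\Omega$. It has the same Taylor expansion at $0$ as $\Phi$, so it equals $\Phi$. With $\varrho:=\sup_\Omega|w|<1$ and $\nu\leq Ck^4$, we obtain
\begin{equation}
\label{e:first}
\Bigl|\frac{\Phi(w)}{w^\nu}\Bigr|\leq C_1\sum_{l\geq0}\bigl(k(\nu+l+2)\bigr)^{Ck}\varrho^{\,l}\leq k^{C_1k}\qquad\forall w\in\Omega .
\end{equation}
The value of $\Phi/w^\nu$ at $0$ is $\lambda_\nu(q)$.

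\paragraph{The gain from the unstable manifold.} By \eqref{e:rec} and \eqref{e:left}, for $w\in[w_0,1)$ we have
\[
\Phi(w)=\Psi(X(w)),\qquad\text{where}\quad\Psi(y):=P\bigl(h(y)^d,\ y^d,\ W-\phi_3(h(y))\bigr).
\]
The function $\Psi$ is holomorphic and bounded by $k^{Ck}$ on $\{|y|<\delta\}$. Fix $w_0'\in(w_0,1)$. As $X$ is analytic and not constant, $J:=X([w_0,w_0'])$ is a segment of positive length. On $J$ we have $|\Psi|\leq k^{Ck}(w_0')^\nu$, by \eqref{e:first}. The two-constants theorem gives $\theta>0$, independent of $k$, such that $|\Psi|\leq k^{Ck}e^{-2\theta\nu}$ on $\{|y|\leq\delta/2\}$. Hence
\[
|\Phi(w)|\leq k^{Ck}e^{-2\theta\nu}\qquad\forall w\in[w_0,1).
\]
Now fix $w_2<w_1$ in $(w_0,1)$ with $w_2>e^{-\theta}$. Then $|\Phi/w^\nu|\leq k^{Ck}e^{-\theta\nu}$ on $[w_2,w_1]$. By \eqref{e:first} and the two-constants theorem on $\Omega$, there is $\gamma>0$, independent of $k$, such that for all large $k$
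\[
0<|\lambda_\nu(q)|\leq k^{C_1k}e^{-6\gamma\nu}\leq e^{-\gamma k^3}.
\]
Since $\|\lambda_\nu\|\leq k^{Ck}$, the polynomial $\lambda_\nu\in\Z[t]$ has degree and logarithmic height $O(k\log k)$. This contradicts Gel'fond's criterion, and Theorem \ref{t:connection} is proved.

\end{document}
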